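\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Lie}{\operatorname{Lie}}

\title[Equations and good reduction of the CS surface]{Closed form equations and good reduction of the Cartwright-Steger surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
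\subjclass[2020]{14J29, 11G35, 14G35}
\keywords{Ball quotients; explicit equations; good reduction; bicanonical map}

\begin{document}

\begin{abstract}
We give closed form equations for the Cartwright-Steger surface, embed it as a smooth subscheme of $\Pp^9$ over $\Zz[1/6]$, and determine the primes of good reduction of all its forms over all number fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Cartwright-Steger (CS) surface $Z$, found in \cite{CS}, is a compact quotient of the complex two ball $\Bb^2$ with $K^2=9$ and $p_g=q=1$. Its geometry was worked out in \cite{CKY}. Borisov and Yeung \cite{BY} computed $84$ cubics with rational coefficients which cut out $Z$ in its bicanonical embedding in $\Pp^9$. In particular $Z$ is defined over $\Qq$ and $2K$ is very ample; for the latter see also \cite{Ke}. These cubics were found numerically, were verified by computer, and are too long to print. They define a smooth surface modulo all primes outside an unspecified finite set.

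\smallskip
In this paper we write down equations which take a few lines, and we replace $\Qq$ by the smallest possible subring. Let $\Delta$ be the discriminant of
$$f(x)=x^3+e_1x^2+e_2x+e_3,$$
and let $P=\Pp(1,2,3)$ have coordinates $(e_1:e_2:e_3)$. Put
$$r=\frac{18e_3}{\sqrt{-3\Delta}},\qquad s=\frac{9e_3-e_1e_2}{\sqrt{-3\Delta}},$$
and consider the ternary quartic
\begin{equation}\label{Q}
\begin{split}
Q={}&\big(2x+(3s^2+1)z\big)y^3-3\big(x^2+2rs\,xz+r(2s^3-2s+r)z^2\big)yz\\
&+2x^3z-2r(s^3+3s+r)xz^3-2r^2(3s^2+1)z^4 .
\end{split}
\end{equation}
Its coefficients are even in $(r,s)$, so they lie in $\Qq(P)$. Let $\mathbf x=(x,y,z)^{\mathsf T}$. Let $M$ run over the symmetric $3\times3$ matrices of linear forms in $x,y,z$ whose $j$-th diagonal entry does not involve the $j$-th variable. Up to scaling, these matrices form a space $\Pp^{14}$.

\begin{theorem}\label{thm.eq}
Let $k\subset\Cc$ be a field, let $c\in k^*$, and set $e_1=1$. Over a dense open subset of the $(e_2,e_3)$-plane, the solutions $([M],\delta)\in\Pp^{14}\times\mathbb A^1$ of
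\begin{equation}\label{main}
\det\begin{pmatrix}M&\mathbf x\\ \mathbf x^{\mathsf T}&0\end{pmatrix}=\mu\, Q\ \text{ for some constant }\mu\ne0,\qquad\quad \delta^3=c\,\Delta
\end{equation}
form a geometrically irreducible surface over $k$. The normalization $X_c$ of $P$ in its function field is a $k$-form of $Z$. Every $k$-form of $Z$ is isomorphic to $X_c$ for a unique $c\in k^*/k^{*3}$.
\end{theorem}

\begin{theorem}\label{thm.emb}
Let $c=2^a3^b$ with $0\le a,b\le2$. The normalization $\Xx_c$ of $P_{\Zz[1/6]}$ in $\Qq(X_c)$ is smooth over $\Zz[1/6]$, and its bicanonical map is a closed embedding
$$\Xx_c\hookrightarrow\Pp^9_{\Zz[1/6]}.$$
The surface of \cite{BY} is one of these nine $X_c$. Thus, after a linear change of coordinates over $\Qq$, its closure in $\Pp^9_\Zz$ is a smooth bicanonical surface modulo every prime $p\geq5$.
\end{theorem}

We say that a surface over a number field has \emph{good reduction} at a prime $\pp$ if it is the generic fiber of a smooth proper scheme over the local ring of $\pp$.

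\begin{theorem}\label{thm.red}
Let $k$ be a number field and $c\in k^*$. The surface $X_c$ has good reduction at a prime $\pp$ of $k$ if and only if
$$\pp\nmid3,\qquad k(\ii)/k\text{ is unramified at }\pp,\qquad\text{and}\qquad 3\mid v_\pp(c).$$
In this case it has a smooth projective model at $\pp$ with ample canonical class.
\end{theorem}

It follows that every $\Qq$-form of $Z$ has bad reduction at both $2$ and $3$, so the ring $\Zz[1/6]$ in Theorem \ref{thm.emb} is optimal. The two primes behave differently. Over $\Qq(\ii)$ the surface $X_1$ has good reduction everywhere except at $3$, while no field extension removes the bad reduction at $3$. So the CS surface has a smooth reduction in characteristic $p$ exactly when $p\ne3$.

\smallskip
Several earlier works are close to ours. The quartic \eqref{Q} is a rewriting of a family found by Roberts \cite{Ro} in his work on division polynomials; what we add is its relation to the CS surface. Stover \cite{St} suggested that $Z$ should have a modular interpretation. Stipsicz and Szab\'o \cite{SS} recently described $Z$ and its real structure by explicit monodromy data, and Szab\'o \cite{Sz} computed the Albanese map in the coordinates of \cite{BY}. We know of no earlier determination of the primes of good reduction. Some of the results that we quote from \cite{CKY}, \cite{Ro} and \cite{BY} were obtained by computer, but our arguments need no further machine calculation.

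\smallskip
Let $\zeta=e^{\pi\ii/6}$ and $\omega=\zeta^4$, and let $\qq=(\sqrt{-3})\subset\Zz[\zeta]$, a prime with residue field $\Ff_9$. Let $\Lambda=\Zz[\zeta]^3$ be the unimodular Hermitian lattice of \cite[\S1.1]{CKY}. Its signatures at the two real places of $\Qq(\sqrt3)$ are $(2,1)$ and $(0,3)$. We use the following groups.
\begin{itemize}
\item $\bar\Gamma=U(\Lambda)/\langle\zeta\rangle$, and its reduction $\rho_3:\bar\Gamma\to G=PU(3,\Ff_9)$ modulo $\qq$, which is onto. The group $G$ is simple of order $6048$.
\item $\Pi_3=\rho_3^{-1}(G_{21})$, where $G_{21}$ is the normalizer of a Sylow $7$-subgroup of $G$ and has order $21$.
\item $\Pi=\Pi_2\cap\Pi_3$, where $\Pi_2$ is the normal subgroup of index $3$ in $\bar\Gamma$ defined in \cite[\S1]{CKY}.
\end{itemize}
The group $\Pi$ is torsion free, and we have the tower
$$Z=\Bb^2/\Pi\ \xrightarrow{\ 3:1\ }\ \Bb^2/\Pi_3\ \xrightarrow{\ 288:1\ }\ \Bb^2/\bar\Gamma=P .$$

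The paper is organized in this way. Section \ref{sec.Q} descends the tower to $\Qq$, and Section \ref{sec.eq} derives \eqref{main}. Section \ref{sec.model} constructs the smooth model over $\Zz[1/6]$. In Section \ref{sec.obs} we show that the conditions of Theorem \ref{thm.red} are necessary. In Section \ref{sec.two} we treat the prime $2$ and show that they are sufficient. Section \ref{sec.verify} verifies the bicanonical embedding in all characteristics $p\geq5$.

\section{Constructing CS surface over $\Qq$}\label{sec.Q}

In this section we describe all forms of $Z$ by means of $3$-torsion on a curve of genus three. We first collect the facts that we need from \cite{CKY}; see also the summary in \cite[\S1]{Ke}.

\smallskip\noindent
{\bf (F1)} The group $\bar\Gamma$ is the Deligne-Mostow lattice \cite{DM,Mo} with weights $(2,2,2,7,11)/12$. Placing the five points at the roots of $f$, at $0$ and at $\infty$ identifies $\Bb^2/\bar\Gamma$ with $P$. The branch curves are $D_A=\{\Delta=0\}$, of index $3$, and $D_B=\{e_3=0\}$, of index $4$. The special points and the orders of their isotropy groups are as follows.
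$$\begin{array}{|c|ccccc|}\hline
&P_1&P_2&P_3&P_4&P_5\\ \hline
f&(x-1)^3&x^2(x-1)&x(x-1)^2&x^3-x&x^3-1\\
\text{order}&24&288&12&8&3\\ \hline\end{array}$$
At all other points the order is $3$ on $D_A$, $4$ on $D_B$, and $1$ elsewhere. Eight mirrors over $D_A$ pass through each point over $P_2$. The stabilizer of a mirror over $D_B$ is a central extension of the $(2,3,12)$ triangle group by the reflection group of order $4$.

\smallskip\noindent
{\bf (F2)} We have $H_1(Z,\Zz)=\Zz^2$ and $H^2(Z,\Zz)=\Zz^5$, and the N\'eron-Severi group $N$ has rank three. The group $\operatorname{Aut}(Z)=\Pi_3/\Pi=\langle\sigma\rangle$ acts trivially on $H^2$. Let $\alpha:Z\to E$ be the Albanese map. Then $\sigma$ has three fixed points on $E$ and nine on $Z$. The three preimages $O_1,O_2,O_3$ of $P_2$ are fixed points of type $(\frac13,\frac13)$ and lie over one point of $E$, which we take as the origin. Over each of the other two fixed points of $E$ there are three fixed points of type $(\frac13,\frac23)$, and these map to $P_5$.

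\smallskip\noindent
{\bf (F3)} The preimage of $D_B$ consists of three curves $E_1,E_2,E_3$ of geometric genus four. The preimage of $D_A$ has two $\sigma$-invariant components $C_1,C_2$ which miss $O_1$. If $F$ is a fiber of $\alpha$, then in $N$
\begin{gather*}
K=E_3,\qquad 2K=E_1+E_2,\qquad 3K=E_1+C_1+C_2,\qquad F=5E_2-E_1,\\
E_1^2=5,\qquad KE_1=KC_j=9,\qquad E_1C_j=11,\qquad C_j^2=-1,\qquad C_1C_2=17 .
\end{gather*}

Put $\xi=E_1-K$ and $\eta=C_1-C_2$. By (F3), the classes $K,\xi,\eta$ are pairwise orthogonal, and
\begin{equation}\label{lattice}
K^2=9,\quad\xi^2=-4,\quad\eta^2=-36,\quad\xi+\eta\in2N,\quad F=4K-6\xi,\quad FE_2=12.
\end{equation}
The lattice $T=N^\perp\subset H^2(Z,\Zz)$ is positive definite of rank two. Its determinant is $|\det N|$, which is a square dividing $36^2$. Therefore
\begin{equation}\label{T}
T\otimes\Qq\ \text{ is isometric to }\ t_0(x^2+y^2)\ \text{ for some rational } t_0>0 .
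\end{equation}

Set $e_1=1$ and let $J$ be the Jacobian of the genus three curve
$$H:\quad y^2=t\,f(t^2)$$
over $\Qq(P)$. The automorphism $(t,y)\mapsto(-t,\ii y)$ makes $J[3]$ a three-dimensional vector space over $\Ff_9$. The Galois group acts semilinearly, so it acts on the projective plane $\Pp(J[3])$.

\begin{proposition}\label{monodromy}
Over $\Cc(P)$, the splitting field of $\Pp(J[3])$ is the function field of $\Bb^2/\Ker(\rho_3)$.
\end{proposition}

\begin{proof}
Let $\Ll$ be the rank one local system of $\Zz[\zeta]_{(\qq)}$-modules on $\Cc\setminus\{xf(x)=0\}$ spanned by the branches of $x^{7/12}f(x)^{1/6}$. Its reduction $\bar\Ll$ modulo $\qq$ has nontrivial monodromy. Hence $H^1(\Ll)$ is free of rank three and reduces to $H^1(\bar\Ll)$.

By (F1) and the definition of the Deligne-Mostow lattices, the projective monodromy of $H^1(\Ll)$ as $f$ varies is equivalent to the tautological representation of $\bar\Gamma$ or to its complex conjugate. The distinction does not matter, since $\bar\qq=\qq$. The equivalence is unique by Zariski density, so it is defined over $\Qq(\zeta)$. Thus $H^1(\Ll)$ becomes a lattice in $\Lambda\otimes\Qq$ whose homothety class is fixed by $U(\Lambda)$. Elements of $U(\Lambda)$ have unit determinant, so they preserve the lattice itself. As $\Lambda/\qq\Lambda$ is irreducible, the lattice is homothetic to $\Lambda_{(\qq)}$. So the projective monodromy of $H^1(\bar\Ll)$ is $\rho_3$.

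Cube roots of unity are trivial modulo $\qq$, and $x^{7/12}f^{1/6}=x^{1/4}f^{1/2}(x/f)^{1/3}$. Hence $\bar\Ll$ is also the reduction of the local system of $y=x^{1/4}f^{1/2}$. The Riemann surface of this function is $H$, with $x=t^2$. So $H^1(\bar\Ll)$ is the part of the $\Ff_3$-cohomology of the punctured curve on which $y\mapsto-y$ acts by $-1$. The punctures are Weierstrass points, so this part is $H^1(H,\Ff_3)$, the dual of $J[3]$.
\end{proof}

Over $\Qq(P)$, the Galois group of $\Pp(J[3])$ contains the geometric Galois group $G$ as a normal subgroup. It therefore permutes the $288$ Sylow $7$-subgroups of $G$, and $G$ is transitive on them with stabilizer $G_{21}$. This action defines an extension $L/\Qq(P)$ of degree $288$ with
\begin{equation}\label{L}
L\subset\Qq(P)(J[3]),\qquad L\otimes_{\Qq(P)}\Cc(P)=\Cc(\Bb^2/\Pi_3).
\end{equation}
Since $G_{21}$ is its own normalizer, $\Cc(\Bb^2/\Pi_3)$ has no nontrivial automorphisms over $\Cc(P)$. Consequently $Lk$ is its \emph{only} descent to $k(P)$, for any field $k\subset\Cc$.

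From now on, $X_c$ denotes the normalization of $P_k$ in the field
$$Lk(\delta),\qquad \delta^3=c\Delta/e_1^6 .$$
In the next section we show that this agrees with the definition in Theorem \ref{thm.eq}.

\begin{proposition}\label{forms}
The map $c\mapsto X_c$ is a bijection from $k^*/k^{*3}$ to the set of isomorphism classes of $k$-forms of $Z$.
\end{proposition}

\begin{proof}
By (F1), the cyclic triple cover $\Bb^2/\Pi_2\to P$ has no branch curve other than $D_A$. By unique factorization in $\Cc[e_1,e_2,e_3]$, it is given by a cube root of $\Delta/e_1^6$. With \eqref{L} this shows that $X_c\otimes\Cc\cong Z$. By (F2) the automorphism group scheme of $X_1$ is $\mu_3$, acting on $\delta$. So the forms are classified by $H^1(k,\mu_3)=k^*/k^{*3}$, and twisting multiplies $\delta^3$ by the corresponding constant.
\end{proof}

\section{Constructing the equations}\label{sec.eq}

In this section we make the field $L$ explicit. We use the following result of Roberts \cite[\S4 and Theorem 5.1]{Ro} on the cover which he calls $\pi_2$. Rescale $f$ and $x$ so that $f$ becomes $p_1x^3+3x^2+3x+p_2$, and put
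$$b=p_1p_2=\frac{9e_3}{e_1e_2},\qquad a=b^2-6b+4p_1+4p_2-3=\frac{-3\Delta}{e_1^2e_2^2},\qquad A=\frac{256}a,\qquad B=\frac{b-1}8.$$
Consider the smooth plane quartic
\begin{equation}\label{roberts}
U^3+(V^3+r_4V+r_6)U+V^4+r_3V^3+r_5V^2+r_7V+r_9=0,
\end{equation}
where
\begin{align*}
r_3&=3(AB^2+2),\qquad r_4=-3(8AB^2+AB+1),\qquad r_5=-3(5AB^2+AB-4),\\
r_6&=-8A^2B^4-A^2B^3-184AB^2-31AB-A-2,\\
r_7&=-56A^2B^4-7A^2B^3-199AB^2-58AB-4A+10,\\
r_9&=-440A^2B^4-103A^2B^3-6A^2B^2-693AB^2-183AB-12A+3.
\end{align*}
\emph{Over $\Cc(P)$, the $28$ bitangents of \eqref{roberts} and the $28$ isotropic points of the Hermitian plane $\Pp(J[3])$ are isomorphic as Galois sets.}

In our notation $A=64(r-2s)^2$, $AB=16s(r-2s)$ and $AB^2=4s^2$. The substitution $U=8x-4y$, $V=4y-1$ turns the left side of \eqref{roberts} into $256\,Q(x,y,1)$.

\smallskip
We also need the classical theory of Hesse, see \cite[Chapter 6]{Do} or \cite{PSV}. Up to congruence and scaling, a smooth plane quartic is in exactly $36$ ways the determinant of a symmetric $4\times4$ matrix of linear forms. Each such matrix is a net of quadrics in $\Pp^3$ with eight base points. The $28$ pairs of base points correspond bijectively to the bitangents. The seven pairs containing a given base point give an \emph{Aronhold set} of bitangents, and each of the $288$ Aronhold sets arises exactly once.

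\begin{proof}[Proof of Theorem \ref{thm.eq}]
Take a net of quadrics for $Q$ and a base point, and move the point to $(0:0:0:1)$. The matrix then has a zero in the lower right corner. The other three entries of the last column are linearly independent, because a common zero would be a singular point of $Q$. So we can make them equal to $x,y,z$. The remaining freedom consists of scaling $M$ and adding $\mathbf x\mathbf v^{\mathsf T}+\mathbf v\mathbf x^{\mathsf T}$ to it, for a constant vector $\mathbf v$. Our condition on the diagonal determines $\mathbf v$. Thus the solutions $[M]$ of \eqref{main} over an algebraic closure of $\Cc(P)$ correspond bijectively to the Aronhold sets. By Roberts' result and Proposition \ref{monodromy}, the Galois group acts on them through $G=\bar\Gamma/\Ker(\rho_3)$.

Since $7\nmid288$, some solution has a stabilizer $G'\subset G$ of order divisible by $7$. The group $G'$ acts faithfully on the other seven base points, so $G'\subset S_7$. An involution in $A_7$ fixes $2+\binom42=8$ pairs of base points, while an involution in $G$ fixes exactly four isotropic points. Hence $G'\cap A_7$ has odd order. It is therefore a solvable transitive group of degree seven, and so has a unique Sylow $7$-subgroup. It follows that $G'$ lies in a conjugate of $G_{21}$. The orbit of our solution then has at least $288$ elements, so the set of all solutions is $G/G_{21}$.

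The first equation of \eqref{main} is defined over $\Qq(P)$. By the uniqueness of descent noted after \eqref{L}, it defines the field $L$. Now apply Proposition \ref{forms}.
\end{proof}

\begin{remark}
This is the only use of Roberts' theorem. The remaining sections depend only on the description of $X_c$ in Section \ref{sec.Q}.
\end{remark}

\section{Constructing the model over $\Zz[1/6]$}\label{sec.model}

In this section we prove the smoothness statement of Theorem \ref{thm.emb}. The method is the usual one for tame covers. The prime $7$ divides the order of $G$, but as in \cite[\S2]{Ro} it causes no harm, because $L$ lies in a $3$-division field.

\begin{proposition}\label{smooth}
For $c\in\Zz[1/6]^*$ the scheme $\Xx_c$ is smooth and projective over $\Zz[1/6]$, with ample canonical class.
\end{proposition}

\begin{proof}
Let $p\geq5$ and $W=W(\bar\Ff_p)$. The curve $H$ has good reduction at the generic point of $P_{\Ff_p}$, and $c\Delta/e_1^6$ is a unit there. By \eqref{L}, the map $\Xx_c\to P$ is unramified over this point. So in codimension one it is ramified only along the closures of $D_A$ and $D_B$, with indices $3$ and $4$.

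Let $S$ be the completed local ring of $P_W$ at a closed point. We claim that there is a finite extension $S\subset W[[u,v]]$ with two properties. First, $\Delta$ is a cube and $e_3$ is a fourth power in $W[[u,v]]$, up to units. Second, the degree of the extension is the order of the isotropy group in (F1) at the characteristic zero point $u=v=0$.

\smallskip\noindent
{\bf Case 1.} $f$ has a triple root at the closed point. We set $e_1=1$ and complete the cube. Then $S=W[[g_2,g_3]]$, $\Delta=-4g_2^3-27g_3^2$, and $e_3$ is a unit. We use the classical tetrahedral invariants
$$g_2=-3u(u^3+8v^3),\qquad g_3=2(u^6-20u^3v^3-8v^6),\qquad \Delta=2^83^3\,v^3(u^3-v^3)^3.$$
The forms $g_2,g_3$ are coprime modulo $p$, so the extension is finite of degree $24$.

\smallskip\noindent
{\bf Case 2.} $f$ has a double root at $0$. We set $e_1=1$ and write $f=(x+1-h_1)(x^2+h_1x+h_2)$. Then $S=W[[h_1,h_2]]$, and up to units $e_3=h_2$ and $\Delta=h_1^2-4h_2$. We use the octahedral invariants
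\begin{gather*}
h_1=u^{12}-33u^8v^4-33u^4v^8+v^{12},\qquad h_2=-27u^4v^4(u^4-v^4)^4,\\
h_1^2-4h_2=(u^8+14u^4v^4+v^8)^3.
\end{gather*}
The forms $h_1,h_2$ are coprime modulo $p$, and the degree is $288$.

\smallskip\noindent
{\bf Case 3.} At any other point, $e_3\Delta=0$ has relative normal crossings in a standard orbifold chart $e_j=1$ of $P$. We pass to this chart and adjoin $\Delta^{1/3}$ and $e_3^{1/4}$. The degree is $12,8,3$ at the reductions of $P_3,P_4,P_5$. It is $3$, $4$ or $1$ at the remaining points, as in (F1).

\smallskip
Now let $S'\supset S$ be a completed local ring of $\Xx_c\otimes W$. By Abhyankar's lemma, the normalization of $W[[u,v]]$ in a compositum with $S'$ is unramified in codimension one. By purity it is \'etale, hence trivial. So $S\subset S'\subset W[[u,v]]$. The degree of $S'$ over $S$ is at least the local degree of $Z\to P$ over the point $u=v=0$. As $\Pi$ is torsion free, this local degree is the order of the isotropy group. Since $S'$ is normal, we get $S'=W[[u,v]]$, which proves smoothness.

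By the ramification formula, $K$ is numerically the pullback of $\Oo_P(d)$ with $d=-6+\frac23\cdot6+\frac34\cdot3=\frac14$. So it is ample on every fiber.
\end{proof}

\section{On the obstructions to good reduction}\label{sec.obs}

In this section we derive the three conditions of Theorem \ref{thm.red}. Two of them come from the Galois action on $H^1$ and $H^2$. The obstruction at $3$ comes from the degeneration of the curve $E_2$.

\begin{proposition}\label{alb}
Let $k$ be a number field containing $\zeta$. The Albanese variety of $X_c$ has an equation $y^2=x^3+d$ with $d\in2c^2k^{*3}$. If it has good reduction at $\pp$, then $3\mid v_\pp(c)$.
\end{proposition}

\begin{proof}
First let $c=2$. The $x$-coordinates of the $3$-torsion points of the elliptic curve $y^2=f(x)$ generate an extension of $k(P)$ whose arithmetic and geometric Galois groups are both $A_4$. Its cubic subextension is generated by a cube root of the discriminant $16\Delta$ of this curve \cite[\S5.3]{Se}, so it lies in $k(X_2)$. The only branch curve is $D_A$, with index $3$. As $G$ is simple, the extension is geometrically linearly disjoint from $L$. It therefore gives a geometrically connected \'etale Galois cover of $X_2$ with constant group $(\Zz/2)^2$. So the Galois group of $k$ acts trivially on $H_1(Z,\Zz/2)=E[2]$. Since $E$ has an automorphism of order three, the Albanese variety of $X_2$ is $y^2=x^3+d_2$ with $d_2$ a cube.

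Next we determine the direction of the twist. Normalize $\sigma$ by $\sigma^*\delta=\omega\delta$, and let $\lambda$ be the scalar by which it acts on the tangent space at $O_j$. By (F1), $\delta$ vanishes to order eight at $O_j$. So $\lambda^8=\omega$ and $\lambda=\omega^{-1}$. If $\sigma^*$ multiplies the holomorphic $1$-form by $\nu$, the holomorphic Lefschetz formula gives
$$2-\bar\nu=\frac3{(1-\lambda)^2}+\frac63=2-\bar\lambda .$$
Hence $\nu=\omega^{-1}$. This means that the functions $x,y$ on $X_2$ satisfy $\sigma^*x=\omega^{-1}x$ and $\sigma^*y=y$.

Write $\delta_c$ for the function $\delta$ on $X_c$. We have shown that $x\delta_2$ and $y$ lie in $Lk$. So $x'=x\delta_2/\delta_c$ and $y$ are functions on $X_c$. They define its Albanese map and satisfy $y^2=\frac c2x'^3+d_2$. Thus $d=d_2c^2/4\in 2c^2k^{*3}$. The discriminant $-432d^2$ lies in $ck^{*3}$, which gives the last statement.
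\end{proof}

\begin{proposition}\label{unram}
If $X_c$ has good reduction at a prime $\pp$ of a number field $k$, then $k(\ii)/k$ is unramified at $\pp$.
\end{proposition}

\begin{proof}
The Galois group of $\Qq$ acts by isometries on $T_\ell=T\otimes\Qq_\ell\subset H^2(X_{1,\bar\Qq},\Qq_\ell(1))$. Its determinant is a quadratic character $\varepsilon$. This character does not depend on $\ell$, because the determinants of Frobenius on $H^2$ and on $N$ do not.

Let $\ell\equiv1\bmod4$. By \eqref{T}, the space $T_\ell$ has two isotropic lines, and an isometry exchanges them exactly when its determinant is $-1$. Suppose that an element of a decomposition group at $\ell$ exchanges them. Then a subgroup of index two acts on the lines by conjugate $\Qq_\ell^*$-valued characters, and these have the same Hodge-Tate weight. But the Hodge-Tate decomposition \cite{Fa} shows that the weights of $T_\ell$ are $1$ and $-1$. So $\varepsilon$ is trivial at all primes $\ell\equiv1\bmod 4$, and by Chebotarev's theorem it factors through $\operatorname{Gal}(\Qq(\ii)/\Qq)$. It is nontrivial, since complex conjugation exchanges $H^{2,0}$ and $H^{0,2}$.

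As $\sigma$ acts trivially on $H^2$, the corresponding character for $X_c$ is the restriction of $\varepsilon$ to the Galois group of $k$. Good reduction forces it to be unramified at $\pp$.
\end{proof}

\begin{proposition}\label{curve}
The normalization $\Sigma$ of $E_2$ is the curve $y^3=x^5-x$, and $\sigma$ multiplies $y$ by a primitive cube root of unity.
\end{proposition}

\begin{proof}
The curve $E_2$ is the image of the mirror of a reflection $v$ of order four. By (F1), $\Sigma$ corresponds to a torsion free subgroup of the $(2,3,12)$ triangle group. The index is $72$, because the genus is four.

The centralizer of the reflection $\rho_3(v)$ in $G$, modulo $\rho_3(v)$, is $PU(2,\Ff_9)\cong S_4$. So the triangle group maps to the group $S_4\times\bar\Gamma/\Pi_2$ of order $72$. The kernel lies in $\pi_1(\Sigma)$, because $\Ker(\rho_3)\cap\Pi_2\subset\Pi$. Comparing indices, we see that $\Sigma\to D_B$ is Galois with group $S_4\times\langle\sigma\rangle$.

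The $S_4$-cover $\Sigma/\sigma\to D_B$ has branching indices dividing $2,3,12$, hence equal to $2,3,4$. It is therefore $\Pp^1$ with the octahedral action. The map $\Sigma\to\Sigma/\sigma$ is branched exactly at the six vertices $0,\infty,\pm1,\pm\ii$. The local monodromies at these points agree, since $S_4$ commutes with $\sigma$. This gives the equation.
\end{proof}

\begin{proposition}\label{three}
No form of $Z$ over a number field has good reduction at a prime above $3$.
\end{proposition}

\begin{proof}
Suppose that $\Xx$ is a smooth proper model over the ring of integers of a finite extension of $\Qq_3$. We enlarge this extension whenever necessary. The curve $E$ has good reduction $\bar E$, and $\alpha$ extends to $\Xx$ by the N\'eron property. Choose a regular semistable model of $\Sigma$ on which the map to $\Xx$ is a morphism.

We find four components of its special fiber by a standard substitution for cyclic covers, cf.\ \cite{LM}. The four roots $x_0$ of $5x^4=1$ are distinct modulo the maximal ideal, and $x_0^5-x_0=-4x_0/5$ is a unit. Put
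$$\pi=\sqrt{-3},\qquad x=x_0+\pi^{3/2}u,\qquad y=(x_0^5-x_0)^{1/3}(1+\pi w).$$
The equation of $\Sigma$ then reduces to
$$w^3-w=\bar x_0^2\,u^2 .$$
This is an elliptic curve. The automorphism $\sigma$ acts on it by $w\mapsto w\pm1$, and so permutes its three points of order two cyclically. These four curves $\Theta_j$ are not rational, so they occur in the special fiber. As $\Sigma$ has genus four, its Jacobian $J_\Sigma$ has good reduction $\Theta_1\times\dots\times\Theta_4$.

The map $\alpha$ induces a $\sigma$-equivariant homomorphism $\phi:J_\Sigma\to E$. Its reduction is the sum of homomorphisms $\phi_j:\Theta_j\to\bar E$, and $\deg\phi_j$ is the degree of the class $F$ on $\Theta_j$. By \eqref{lattice} we have $F=2(2K-3\xi)$. A line bundle in the class $2K-3\xi$ extends to the regular scheme $\Xx$, and the relation persists in the cohomology of the special fiber. So every $\deg\phi_j$ is even. Then $\Ker(\phi_j)$ contains a point of order two, and being $\sigma$-invariant it contains $\Theta_j[2]$. Hence $\phi$ kills $J_\Sigma[2]$, and $\phi=2\phi'$ with $\phi'$ equivariant.

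By (F2), the six fixed points of $\sigma$ on $\Sigma$ map to the points $O_j$, and hence to $0\in E$. Embed $\Sigma$ in $J_\Sigma$ using one of them, and let $\psi:\Sigma\to E$ be the restriction of $\phi'$. Then $2\psi=\alpha|_\Sigma$, so $\deg\psi=FE_2/4=3$. The value of $\psi$ at each of the six points is killed by $2$. It is fixed by $\sigma$, so it is also killed by $3$. Thus a map of degree three has six points over $0$, which is absurd.
\end{proof}

\section{Constructing CS surface in characteristic two}\label{sec.two}

The argument of Section \ref{sec.model} breaks down at $2$. In this section we replace $P$ by a moduli stack of abelian sixfolds. Moduli problems of this kind are standard, cf.\ \cite{RSZ}, but since $2$ ramifies in $\Qq(\zeta)$ we give the details.

Let $R$ be the localization of $\Zz[\zeta]$ at $(1+\ii)$, its only prime above $2$. Let $\Mm$ be the stack over $R$ of principally polarized abelian schemes $A$ of dimension six with an action $\iota$ of $\Zz[\zeta]$, subject to two conditions.
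\begin{itemize}
\item The automorphism $\iota(\zeta)$ preserves the polarization.
\item The summand $\Lie(A)^+$ on which $\iota(\omega)$ acts as the scalar $\omega\in R$ has rank two, and $\iota(\ii)$ acts on it as the scalar $\ii\in R$.
\end{itemize}
This is a closed substack of the inertia stack of the moduli stack $\mathcal A_6$, so it is finite over $\mathcal A_6$.

\begin{proposition}\label{stack}
The stack $\Mm$ is smooth and proper over $R$, and $\Mm_\Cc=[\Bb^2/U(\Lambda)]$.
\end{proposition}

\begin{proof}
The different of $\Zz[\zeta]$ is $(2\sqrt{-3})$. So over $\Cc$ the Riemann form on $H_1(A,\Zz)$ is $\operatorname{Tr}\big(h/(2\sqrt{-3})\big)$ for a unimodular Hermitian form $h$ of rank three. With the appropriate sign of $\sqrt{-3}$, the condition on $\Lie(A)^+$ says that $h$ has signatures $(2,1)$ and $(0,3)$. The compatible complex structures are parametrized by $\Bb^2$.

The extension $\Qq(\zeta)/\Qq(\sqrt3)$ is unramified at all finite places, so these lattices form one genus \cite{Ja}. By strong approximation, the classes in the genus are indexed by the fractional ideals $\mathfrak a$ with $\mathfrak a\bar{\mathfrak a}=1$, modulo those generated by elements of relative norm one \cite{Sh}. Every such ideal has the form $\mathfrak b/\bar{\mathfrak b}$, and $\mathfrak b$ is principal. So $\Lambda$ is the only class, and $\Mm_\Cc$ is as claimed.

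For smoothness, let $S'\to S$ be a square zero extension of Artinian local $R$-algebras with residue field $\bar\Ff_2$, and let $A\in\Mm(S)$. Let $D$ be the covariant Dieudonn\'e crystal of $A$ evaluated on $S'$. It is free of rank three over $\Zz[\zeta]\otimes S'$. Indeed, by Nakayama's lemma it suffices to check this for the Dieudonn\'e module of the closed fiber. That module is torsion free over $\Zz[\zeta]\otimes W(\bar\Ff_2)$, which is a product of two discrete valuation rings, and its two summands are dual to each other.

Write $D=D^+\oplus D^-$ according to the eigenvalue of $\iota(\omega)$. The polarization makes the summands isotropic and dual to each other. By Grothendieck-Messing theory \cite{Me}, the lifts of $A$ with its polarization and action correspond to the $\iota$-invariant Lagrangian lifts of the Hodge filtration. These correspond in turn to the $\iota$-invariant lifts of the quotient $D^+\otimes S\to\Lie(A)^+$. Our second condition says that the lift is a rank two quotient of
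$$D^+/(\iota(\ii)-\ii)D^+\cong S'^{\,3}.$$
So the lifts of $A$ are the lifts of a point of $\Pp^2$, and $\Mm$ is smooth.

For properness we use the valuative criterion and the semistable reduction theorem. The action $\iota$ and the condition on $\Lie^+$ extend to a semiabelian model. The cocharacter group of the toric part of its special fiber is a free $\Zz[\zeta]$-module. Hence $\Lie^+$ of the toric part is free over $\kappa[X]/(X^2+1)$, where $\kappa$ is the residue field and $X$ acts as $\iota(\ii)$. On a nonzero free module $X$ is not a scalar. So the toric part is trivial, and the model is an abelian scheme.
\end{proof}

\begin{proposition}\label{two}
The surface $X_1\otimes\Qq(\zeta)$ has a smooth projective model over $R$ with ample canonical class.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the rigidification of $\Mm$ along the constant central group $\langle\iota(\zeta)\rangle$, see \cite[\S5.1]{ACV}. It is a smooth proper Deligne-Mumford stack with $\mathcal P_\Cc=[\Bb^2/\bar\Gamma]$. Its special fiber is smooth and connected, hence irreducible.

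An automorphism of $P$ preserving $D_B$ has the form $(e_1:a_1e_2+a_2e_1^2:a_3e_3)$. If it also preserves
$$\Delta=e_1^2e_2^2-4e_2^3-4e_1^3e_3+18e_1e_2e_3-27e_3^2$$
up to a scalar, it is the identity. The curves $D_A$ and $D_B$ are determined by the stack structure. So the identification of the coarse space of $\mathcal P_\Cc$ with $P$ is defined over $\Qq(\zeta)$.

The planes $\Pp(A[\qq])$ form a finite \'etale cover of $\mathcal P$ with geometric monodromy $\rho_3$. The group $G$ is its own normalizer in $PGL_3(\Ff_9)$, so it is the full monodromy group. Let $\mathcal Y\to\mathcal P$ be the \'etale cover associated to $G/G_{21}$. By uniqueness of descent its function field is $L(\zeta)$.

Choose $c\in\Qq(\zeta)^*$ so that the order of $c\Delta/e_1^6$ along the special fiber of $\mathcal P$ is divisible by three. Let $\mathcal Z$ be the normalization of $\mathcal Y$ in the function field of $X_c$. The map $\mathcal Z\to\mathcal Y$ is \'etale over the generic fiber, and also over the generic points of the special fiber. By purity it is \'etale. So $\mathcal Z$ is a smooth proper stack with generic fiber $X_c$.

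We claim that its points have no nontrivial automorphisms. Suppose that $g$ is an automorphism of prime order of a geometric point of characteristic two.

\smallskip\noindent
{\bf Case 1.} The order is odd. Then the fixed locus of $g$ in the universal deformation space is formally smooth over $R$. So it contains a point of characteristic zero. This is impossible, because $X_c$ is a scheme.

\smallskip\noindent
{\bf Case 2.} The order is two. Lift $g$ to an automorphism $\tilde g$ of $A$ whose order is a power of two. It acts on $\Pp(A[\qq])$ through a conjugate of $G_{21}$, hence trivially. So on the $3$-adic Tate module it is a scalar modulo $\qq$. Its order is prime to $3$, so it is a scalar in $\Zz[\zeta]\otimes\Zz_3$. Hence $\tilde g$ is a root of unity in $\iota(\Zz[\zeta])$, and $g=1$.

\smallskip
Thus $\mathcal Z$ is an algebraic space. It is proper over $R$ and finite over the coarse space of $\mathcal A_6$, so it is a projective scheme. Pull back an ample class from that coarse space. On the generic fiber it comes from $P$, which has Picard number one, so it is numerically a positive multiple of $K$. The same then holds on the special fiber, and $K$ is ample.

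Finally, the Albanese variety of $X_c$ now has good reduction, so the valuation of $c$ is divisible by three by Proposition \ref{alb}. We could therefore have chosen $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.red}]
Suppose that $X_c$ has good reduction at $\pp$. Propositions \ref{three} and \ref{unram} give the first two conditions, and these imply that $k(\zeta)/k$ is unramified at $\pp$. The Albanese variety has good reduction by the criterion of N\'eron-Ogg-Shafarevich. Proposition \ref{alb}, applied over $k(\zeta)$, gives the third condition.

Conversely, the three conditions imply that the Galois extension $k'=k(\zeta,c^{1/3})$ is unramified at $\pp$. Over $k'$ we have $X_c\cong X_1$. By Proposition \ref{smooth} or \ref{two}, this surface has a smooth projective model with ample $K$ over the semilocal ring of $k'$ at $\pp$. By \cite[Theorem 2]{MM}, an isomorphism between the generic fibers of two smooth polarized families with non-ruled special fibers extends to the families. So the Galois descent datum of $X_c$ extends to the model. It is effective because $K$ is ample.
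\end{proof}

\section{Verification of the embedding}\label{sec.verify}

In this section we finish the proof of Theorem \ref{thm.emb}. As in \cite{Ke}, we use Reider's method \cite{Re} and look for the possible exceptional curves in the N\'eron-Severi lattice. The new difficulty is that in characteristic $p$ the Picard number may jump, and curves of genus zero or one may appear.

\begin{proposition}\label{div}
We have $K\notin3N$, and $Kx$ is divisible by $3$ for all $x\in N$.
\end{proposition}

\begin{proof}
Choose one fixed point of $\sigma$ over each of the three fixed points of $E$, taking $O_1$ over the origin. The map $1-\sigma^*$ is zero on $N$ and surjective on $\operatorname{Pic}^0(Z)$. So every $x\in N$ is the class of a line bundle to which the action of $\langle\sigma\rangle$ lifts. Let $\theta(x)\in\mu_3$ be the product of the eigenvalues of $\sigma$ on the fibers at the three chosen points.

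A change of the lift multiplies the three eigenvalues by the same cube root of unity, so it does not change the product. An invariant line bundle of class zero is $\alpha^*\Oo_E([a]-[0])$ for a fixed point $a$, and for it the product is $1$. So $\theta:N\to\mu_3$ is a well defined homomorphism.

By (F2) we have $\theta(K)\ne1$, so $K\notin3N$. The invariant curves $C_1,C_2$ miss the chosen points, so $\theta(\eta)=1$. By \eqref{lattice},
$$36x=4(Kx)K-9(\xi x)\xi-(\eta x)\eta .$$
Applying $\theta$ gives $3\mid Kx$.
\end{proof}

\begin{proposition}\label{va}
Let $p\geq5$, $c\in\Zz[1/6]^*$ and $X=\Xx_c\otimes\bar\Ff_p$. Then $2K$ is very ample on $X$.
\end{proposition}

\begin{proof}
Suppose not. Let $\Xi$ be a minimal subscheme, of length one or two, which fails to impose independent conditions on $|2K|$. The Serre construction gives a vector bundle $\mathcal V$ and an exact sequence
$$0\to\Oo_X\to\mathcal V\to I_\Xi(K)\to0,\qquad c_1(\mathcal V)^2=9>4c_2(\mathcal V).$$
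Langer \cite{La} proved that on a surface which lifts to $W_2(\bar\Ff_p)$, slope semistable bundles of rank at most $p$ satisfy Bogomolov's inequality. Our surface lifts by Proposition \ref{smooth}. So $\mathcal V$ has a saturated invertible subsheaf of $K$-degree at least five. It maps nontrivially to $I_\Xi(K)$, so it is $\Oo_X(K-D)$ for an effective divisor $D\supset\Xi$, and $(K-D)D\le c_2(\mathcal V)\le2$. By the Hodge index theorem and adjunction, $d=KD$ satisfies
$$1\le d\le4,\qquad d-2\le D^2\le d^2/9,\qquad D^2\equiv d\bmod2 .$$
So $(d,D^2)$ is $(1,-1)$, $(2,0)$ or $(3,1)$. In the last case $K$ is numerically equivalent to $3D$.

For $\ell\ne p$ we identify $H^2(X,\Zz_\ell(1))$ with $H^2(Z,\Zz)\otimes\Zz_\ell$, and we view $N$ as a group of divisor classes on $X$. Let $\tau$ be the component of $D$ orthogonal to $N\otimes\Qq$. If $\tau=0$, then the $3$-adic class of $D$ lies in $N\otimes\Zz_3$, and each of the three cases contradicts Proposition \ref{div}. So $\tau\ne0$ and $d\le2$. By the Hodge index theorem $\tau^2<0$.

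Put $u=\xi D$ and $w=\eta D$. By \eqref{lattice} we have $u\equiv w\bmod 2$, and
$$n:=-36\tau^2=4d^2-36D^2-9u^2-w^2$$
is a positive integer. For $d=2$ we get $n=16-9u^2-w^2\in\{6,12,16\}$. For $d=1$ we get $n=40-9u^2-w^2\in\{4,6,22,24,30,36,40\}$.

We claim that $p\equiv3\bmod4$ and $p\mid n$. For every $\ell\ne p$ the class of $\tau$ lies in $T\otimes\Qq_\ell$. By \eqref{T}, the Hilbert symbol $(\tau^2/t_0,-1)$ is $1$ at all these primes. It is $-1$ at the real place, so by reciprocity it is $-1$ at $p$. Hence $p\equiv3\bmod4$ and $v_p(\tau^2/t_0)$ is odd. The lattice $T\otimes\Zz_p$ is unimodular, so $t_0(x^2+y^2)$ represents a $p$-adic unit. Therefore $v_p(t_0)$ is even and $v_p(n)$ is odd, which proves the claim.

The only possibility left is $p=11$, $n=22$, $d=1$ and $u=\pm1$. Then $D$ is an integral curve of arithmetic genus one with $D^2=-1$. It is $\sigma$-invariant, because $\sigma D$ has the same class. The Albanese map specializes to an equivariant map $X\to\bar E$, whose degree on $D$ is
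$$FD=4-6u\equiv2\bmod4 .$$
This is nonzero, so $D$ is smooth and we get an equivariant isogeny $\operatorname{Jac}(D)\to\bar E$ of this degree. It follows that $1+\sigma+\sigma^2=0$ on $\operatorname{Jac}(D)$. The $2$-primary part of the kernel is then a $\Zz[\omega]$-module of order two, and no such module exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.emb}]
Smoothness is Proposition \ref{smooth}. Kodaira vanishing holds on every fiber by \cite{DI}, so $2K$ has no higher cohomology and $h^0(2K)=10$. Thus $H^0(\Xx_c,2K)$ is free of rank ten and commutes with base change. By Proposition \ref{va} it defines a closed embedding.

The surface of \cite{BY} is $X_c$ for some $c\in\Qq^*$ by Proposition \ref{forms}. It remains to show that $3\mid v_p(c)$ for all $p\geq5$. We use the equations of its integral canonical curve $C$, in the coordinates $U_0,\dots,U_9$, which are printed in \cite[\S6]{BY}. Since $h^0(2K-C)=1$, the only linear form vanishing on $C$ is $U_0$, up to a scalar. One of the equations is $U_2U_3=2U_1^2$, so we may write $(U_1,U_2,U_3)=(1,2m,1/m)$ with $m$ a nonconstant function on $C$. With $g=6m^2+2m+1$, the other equations give
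\begin{gather*}
U_5U_8=-\frac{4(m-1)g}m,\qquad U_5U_9=-\frac{2(2m+1)g}{m^2},\\
U_6U_8=-\frac{(m-1)(4m^4+1)}{3m^2},\qquad U_8U_9=\frac{2(2m+1)(m-1)}m\,U_6 .
\end{gather*}
Hence $y=2g/U_5$ satisfies
$$6y^3=m(4m^4+1).$$
This is a curve of genus four, so it is birational to $C=E_3$. It has good reduction at all $p\geq5$. The Albanese variety of the surface is a quotient of its Jacobian, because $C$ is ample. Proposition \ref{alb}, applied over $\Qq(\zeta)$, now gives $3\mid v_p(c)$.
\end{proof}

\begin{remark}
The equations \eqref{main} describe $Z$ birationally, and the surface itself is recovered by normalization. We have not determined the degrees of generators of the ideal of $\Xx_c\subset\Pp^9$ modulo each $p$, and we make no claim about the bicanonical map of the reduction in characteristic two.
\end{remark}

\begin{thebibliography}{CKY}

\bibitem[ACV]{ACV} D. Abramovich, A. Corti and A. Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra 31 (2003), 3547--3618.

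\bibitem[BY]{BY} L. A. Borisov and S.-K. Yeung, \emph{Explicit equations of the Cartwright-Steger surface}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020), Article 10.

\bibitem[CKY]{CKY} D. I. Cartwright, V. Koziarz and S.-K. Yeung, \emph{On the Cartwright-Steger surface}, J. Algebraic Geom. 26 (2017), 655--689; arXiv:1412.4137.

\bibitem[CS]{CS} D. I. Cartwright and T. Steger, \emph{Enumeration of the 50 fake projective planes}, C. R. Math. Acad. Sci. Paris 348 (2010), 11--13.

\bibitem[DI]{DI} P. Deligne and L. Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. 89 (1987), 247--270.

\bibitem[DM]{DM} P. Deligne and G. D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES 63 (1986), 5--89.

\bibitem[Do]{Do} I. Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

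\bibitem[Fa]{Fa} G. Faltings, \emph{$p$-adic Hodge theory}, J. Amer. Math. Soc. 1 (1988), 255--299.

\bibitem[Ja]{Ja} R. Jacobowitz, \emph{Hermitian forms over local fields}, Amer. J. Math. 84 (1962), 441--465.

\bibitem[Ke]{Ke} J. Keum, \emph{The bicanonical map of the Cartwright-Steger surface}, arXiv:1801.00733.

\bibitem[La]{La} A. Langer, \emph{Bogomolov's inequality for Higgs sheaves in positive characteristic}, Invent. Math. 199 (2015), 889--920.

\bibitem[LM]{LM} C. Lehr and M. Matignon, \emph{Wild monodromy and automorphisms of curves}, Duke Math. J. 135 (2006), 569--586.

\bibitem[MM]{MM} T. Matsusaka and D. Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. 86 (1964), 668--684.

\bibitem[Me]{Me} W. Messing, \emph{The crystals associated to Barsotti-Tate groups: with applications to abelian schemes}, Lecture Notes in Math. 264, Springer, 1972.

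\bibitem[Mo]{Mo} G. D. Mostow, \emph{Generalized Picard lattices arising from half-integral conditions}, Publ. Math. IH\'ES 63 (1986), 91--106.

\bibitem[PSV]{PSV} D. Plaumann, B. Sturmfels and C. Vinzant, \emph{Quartic curves and their bitangents}, J. Symbolic Comput. 46 (2011), 712--733.

\bibitem[RSZ]{RSZ} M. Rapoport, B. Smithling and W. Zhang, \emph{On Shimura varieties for unitary groups}, Pure Appl. Math. Q. 17 (2021), 773--837.

\bibitem[Re]{Re} I. Reider, \emph{Vector bundles of rank 2 and linear systems on algebraic surfaces}, Ann. of Math. 127 (1988), 309--316.

\bibitem[Ro]{Ro} D. P. Roberts, \emph{Division polynomials with Galois group $SU_3(3).2\cong G_2(2)$}, in: Advances in the theory of numbers, Fields Inst. Commun. 77, 2015, 169--206; arXiv:1411.7015.

\bibitem[Se]{Se} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972), 259--331.

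\bibitem[Sh]{Sh} G. Shimura, \emph{Arithmetic of unitary groups}, Ann. of Math. 79 (1964), 369--409.

\bibitem[SS]{SS} A. I. Stipsicz and Z. Szab\'o, \emph{Braid monodromy and the Cartwright-Steger surface}, arXiv:2611.19620.

\bibitem[St]{St} M. Stover, \emph{Hurwitz ball quotients}, Math. Z. 278 (2014), 75--91.

\bibitem[Sz]{Sz} Z. Szab\'o, \emph{A polynomial formula for the Albanese map of the Cartwright-Steger surface}, arXiv:2609.23124.

\end{thebibliography}

\end{document}
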